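\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\KC}{\textnormal{KernelCenter}}
\DeclareMathOperator{\sgn}{sgn}

\title{Near-Optimal Centerpoints from a Single Linear System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point is an $\alpha$-centerpoint of a finite set in $\R^d$ if no closed halfspace containing it holds less than an $\alpha$-fraction of the set. Dutta and Pisula [SODA 2026; arXiv 2026] compute an $\Omega(1/(d\log d\log\log d))$-centerpoint in weakly polynomial time $\tilde O(d^{5.5})$, or in subexponential time independent of the bit-length of the input. Their algorithm evolves a population of Tverberg points, each found by linear programming.

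We give a short proof of their theorem. We draw a sample, take any non-zero solution $\lambda$ of one homogeneous linear system, and return the mean of the sample with weights $|\lambda_i|$. The result is an $\Omega(1/(d\log d))$-centerpoint, found with $O(d^{4.8})$ arithmetic operations for constant failure probability. No iteration, linear programming or general position is needed. This gives both of their bounds for all failure probabilities down to $e^{-d^2}$. Two short additional arguments cover smaller ones.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in $\R^d$. A point $z\in\R^d$ is an \emph{$\alpha$-centerpoint} of $P$, or a centerpoint of \emph{quality} $\alpha$, if $|H\cap P|\ge\alpha n$ for every closed halfspace $H\ni z$. By the centerpoint theorem, quality $1/(d+1)$ is always attainable, and in general no more is. The algorithmic problem is to come close to this quality in time that is a small polynomial in $d$.

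We work in the Real RAM model, where an arithmetic operation, a comparison, a random sign and a random point of $P$ each have unit cost. As in~\cite{DP}, $O_w(\cdot)$ denotes a \emph{weakly polynomial} bound: the input is rational, and the dependence on its bit-length is suppressed. The notation $\tilde O(\cdot)$ hides powers of $\log d$. Logarithms are natural, and $d\ge3$, so that $\log\log d>0$.

\paragraph*{Previous Results}
Clarkson, Eppstein, Miller, Sturtivant and Teng~\cite{CEMST} reached quality $\Omega(1/d^2)$ in polynomial time by iterating Radon points. Har-Peled and Jones~\cite{HJ} accelerated this method through a random walk analysis. Cherapanamjeri~\cite{Che} used radial isotropic position to obtain quality $\Omega(1/d)$ for smoothed inputs, or up to a small geometric error. Dutta and Pisula~\cite{DP} obtained exact centerpoints of nearly optimal quality for arbitrary inputs.

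Since then, da Fonseca and Dutta~\cite{FD} have saved a factor of about $d$ in the number of Radon points, or of linear programs, for inputs in general position and constant failure probability. Hajiaghayi~\cite{Haj} has given a weakly polynomial algorithm for optimal Tverberg partitions, and hence for quality $1/(d+1)$. It relies on approximating mixed volumes, and its time bound has degree in the thousands. Table~\ref{tab:comparison} lists the exact algorithms.

\begin{table}[h]
\centering
\caption{Exact centerpoint algorithms, for constant failure probability}
\label{tab:comparison}
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Algorithm} & \textbf{Quality} & \textbf{Cost}\\ \hline
Clarkson et al.~\cite{CEMST} & $\Omega(1/d^2)$ & $\tilde O(d^9)$\\ \hline
Har-Peled \& Jones~\cite{HJ} & $\Omega(1/d^2)$ & $\tilde O(d^7)$\\ \hline
da Fonseca \& Dutta~\cite{FD} & $\Omega(1/d^2)$ & $O(d^{5.372})$\\ \hline
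Dutta \& Pisula~\cite{DP} & $\Omega(1/(d\log d\log\log d))$ & $\tilde O(d^3)$ linear programs\\ \hline
da Fonseca \& Dutta~\cite{FD} & $\Omega(1/(d\log d\log\log d))$ & $\tilde O(d^2)$ linear programs\\ \hline
Hajiaghayi~\cite{Haj} & $1/(d+1)$ & weakly polynomial\\ \hline
\textbf{This paper} & $\Omega(1/(d\log d))$ & one linear system, $O(d^{4.8})$\\ \hline
\end{tabular}
\end{table}

\paragraph*{Centerpoint Algorithm of Dutta and Pisula}
The algorithm of~\cite{DP} keeps a population of points. It repeatedly replaces one of them by a Tverberg point, with about $\log d$ parts, of a random subset. The proof has three components. Sarkaria's lifting~\cite{Sar} and an argument of Sober\'on~\cite{Sob} show that a random partition of the subset is a Tverberg partition. A linear program finds the Tverberg point. An urn process, adapted from~\cite{HJ}, shows that the population eventually leaves every halfspace containing few points of $P$. The proof in~\cite{FD} keeps the first two components. It replaces the third by a recursion, over successive layers, for the probability that a random tuple lies in a common such halfspace.

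\subsection{Our Contribution}

We prove the main theorem of~\cite{DP} without any of these three components, and remove the factor $\log\log d$ from the quality.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every finite $P\subset\R^d$ and every $p_f\in(0,1)$, a $\frac{c}{d\log d}$-centerpoint of $P$ can be computed, with probability at least $1-p_f$, within either of these time bounds:
\begin{itemize}
\item[(i)] $O_w\big(d^{5.5}\log^9d\,\log(d/p_f)\big)$;
\item[(ii)] $O\big(d^3\log^4d\,\log(d/p_f)\cdot\big(d^3\log^5d+e^{O(\sqrt{d\log d})}\big)\big)$, independently of the size of the input numbers.
\end{itemize}
\end{theorem}

The substance of the proof is the following statement.

\begin{theorem}
\label{thm:kernel}
With probability at least $1-p_f$, Algorithm \KC{} returns an $\Omega(1/(d\log d))$-centerpoint of $P$. It solves one homogeneous linear system in
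\[ m=O\big(d\log d\,(d\log d+\log(1/p_f))\big) \]
unknowns, and takes time $O(m^{2.38})$, independently of the size of the input numbers.
\end{theorem}

\paragraph*{Range of the Failure Probability}
Theorem~\ref{thm:kernel} gives both parts of Theorem~\ref{thm:main} whenever $p_f\ge e^{-d^2}$. For large $d$ this contains the whole range reached by the analysis in~\cite{DP}, where the failure bound for one Tverberg computation is $e^{-\tilde O(d)}$ regardless of $p_f$. The theorem is stated for every $p_f$, however, so we also treat $p_f<e^{-d^2}$. There the only issue is to keep the running time linear in $\log(1/p_f)$.

\paragraph*{Overview of Our Algorithm}
The Radon point of $x_1,\dots,x_{d+2}$ is found by solving $\sum_i\lambda_i(x_i,1)=0$ and taking the mean with weights $|\lambda_i|$. We use more points, and ask that $\lambda$ satisfy $k$ such dependences at once, each with its own random signs. Let $G$ be the matrix of these signs. For \emph{every} affine function $f$, the vector $(\lambda_if(x_i))_i$ then lies in the kernel of $G$.

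If $f$ vanishes at the weighted mean, the points with $f\ge0$ carry exactly half of the $\ell_1$-norm of this vector. But a non-zero vector in the kernel of a random matrix cannot have half of its $\ell_1$-norm on a few coordinates. So many points have $f\ge0$.

The columns of our system are tensor products of the vectors $(x_i,1)$ with auxiliary vectors, a device due to Sarkaria~\cite{Sar}. His argument needs a non-negative dependence, which is why linear programming enters~\cite{DP,FD}. Here a dependence with arbitrary signs will do, and one exists by counting equations. The fact about random kernels is classical. To our knowledge, its use for centerpoints is new.

\paragraph*{Outline of the paper}
Section~\ref{sec:background} recalls two standard tools and gives a criterion for a weighted mean to be central. Section~\ref{sec:main} presents the algorithm and its complete analysis. Section~\ref{sec:small} handles $p_f<e^{-d^2}$.

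\section{Background}
\label{sec:background}

Write $D:=d+1$, and $\tilde x:=(x,1)\in\R^D$ for $x\in\R^d$. The affine functions on $\R^d$ are the maps $f(x)=\langle a,\tilde x\rangle$ with $a\in\R^D$. A \emph{sample} is a sequence of independent uniformly random points of $P$, counted with multiplicity.

Like~\cite{HJ,DP,FD}, we use the theorem on relative approximations. We need only this one-sided consequence for halfspaces.

\begin{lemma}[\cite{LLS,HS}]
\label{l:sample}
There is an absolute constant $C\ge1$ such that the following holds for all $\rho\in(0,\frac12]$ and $q\in(0,1)$. If a sample has size
\[ m\ge\frac C\rho\Big(d\log\frac1\rho+\log\frac1q\Big), \]
then, with probability at least $1-q$, every closed halfspace containing more than $2\rho m$ sample points contains at least $\rho n$ points of $P$.
\end{lemma}

We also use that a non-zero kernel vector of an $(m-1)\times m$ matrix, of any rank, can be found in $O(m^{2.38})$ operations by fast matrix multiplication~\cite{IMH,CW}.

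\subsection{Spread Vectors and Weighted Means}

For $s>0$, call $y\in\R^m$ \emph{$s$-spread} if either $y=0$, or
\[ \sum_{i\in I}|y_i|<\tfrac12\|y\|_1\qquad\text{for every $I\subseteq[m]$ with $|I|\le s$.} \]

\begin{lemma}
\label{l:mean}
Let $x_1,\dots,x_m\in\R^d$ and $\lambda\in\R^m\setminus\{0\}$. Suppose that $(\lambda_if(x_i))_{i\in[m]}$ is $s$-spread for every affine function $f$. Then every closed halfspace containing
\[ z:=\frac{\sum_i|\lambda_i|\,x_i}{\sum_i|\lambda_i|} \]
contains $x_i$ for more than $s$ indices $i$.
\end{lemma}

\begin{proof}
After shrinking the halfspace, we may write it as $\{f\ge0\}$, with $f$ affine and $f(z)=0$. Put $I:=\{i:f(x_i)\ge0\}$ and $y_i:=\lambda_if(x_i)$. Then
\[ \sum_{i\in I}|y_i|-\sum_{i\notin I}|y_i|=\sum_i|\lambda_i|f(x_i)=\|\lambda\|_1f(z)=0. \]
If $y\ne0$, this forces $|I|>s$. If $y=0$, then $I$ contains the support of $\lambda$. That support has more than $s$ elements, because $\lambda$ is itself $s$-spread (take the constant function $1$).
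\end{proof}

\section{Main Result}
\label{sec:main}

With $C$ as in Lemma~\ref{l:sample}, the parameters of the algorithm are
\begin{gather*}
\ell:=\lceil100\log D\rceil,\qquad \rho:=\frac1{100\,\ell D},\qquad
s:=\Big\lceil3C\Big(d\log\frac1\rho+\log\frac2{p_f}\Big)\Big\rceil,\\
k:=48\,\ell s,\qquad m:=kD+1.
\end{gather*}

\begin{algorithm}[H]
\caption{Compute a $\rho$-centerpoint of $P$ (\KC)}
\label{alg:kernel}
\begin{algorithmic}[1]
\State Draw a sample $x_1,\dots,x_m$ and a uniformly random $G\in\{-1,1\}^{k\times m}$
\State Find any $\lambda\in\R^m\setminus\{0\}$ with $\sum_{i=1}^mG_{ji}\lambda_i\tilde x_i=0$ for all $j\in[k]$
\State \Return $z=\sum_i|\lambda_i|x_i\big/\sum_i|\lambda_i|$
\end{algorithmic}
\end{algorithm}

The system in line~2 has $kD=m-1$ scalar equations, so $\lambda$ always exists. The only property of $G$ that we need is the following, proved in Section~\ref{subsec:matrix}.

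\begin{lemma}
\label{l:matrix}
Let $s,k,m$ be positive integers with $t:=48s\le m$, and let $G\in\{-1,1\}^{k\times m}$ be uniformly random. With probability at least $1-(3em/t)^te^{-k/12}$, every vector in $\ker G$ is $s$-spread.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We have $48\ell sD\le m\le49\ell sD$, and so $s/3\le\rho m\le s/2$. By the lower bound on $\rho m$, Lemma~\ref{l:sample} applies with $q=p_f/2$. Since $\ell\le100D$, $e^{\ell/12}\ge D^8$ and $D\ge4$, the conclusion of Lemma~\ref{l:matrix} fails with probability at most
\[ \big(9\ell D\,e^{-\ell/12}\big)^t\le(900D^{-6})^t\le e^{-t}\le p_f/2. \]
Assume that the conclusions of both lemmas hold.

Let $f(x)=\langle a,\tilde x\rangle$ be any affine function. Taking the inner product of $a$ with the equations of line~2 gives
\[ \sum_iG_{ji}\,\lambda_if(x_i)=0\qquad\text{for all }j\in[k]. \]
Thus $(\lambda_if(x_i))_i$ lies in $\ker G$, and is $s$-spread. By Lemma~\ref{l:mean}, every closed halfspace containing $z$ contains more than $s\ge2\rho m$ sample points, and hence at least $\rho n$ points of $P$. Finally, $\rho=\Omega(1/(d\log d))$, $m$ has the stated order, and line~2 dominates the running time.
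\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p_f\ge e^{-d^2}$]
Let $\Lambda:=\log(1/p_f)\le d^2$, so that $\Lambda^{2.5}\le d^3\Lambda$. The running time of \KC{} is at most
\[ O(m^{2.5})=O\big((d\log d)^5+(d\log d)^{2.5}\Lambda^{2.5}\big)=O\big(d^{5.5}\log^5d\,\log(d/p_f)\big), \]
which is within both (i) and (ii).
\end{proof}

\subsection{Analysis of the Random Matrix}
\label{subsec:matrix}

In compressed sensing, the conclusion of Lemma~\ref{l:matrix} is called the \emph{null space property}. It goes back to Kashin~\cite{Kas} and to Garnaev and Gluskin~\cite{GG}, and up to constants the lemma is textbook material~\cite{FR}. We include a proof by Maurey's empirical method~\cite{Pis}, which was used in a similar way by Oliveira~\cite{Oli} and by Lecu\'e and Mendelson~\cite{LM}.

\begin{proof}[Proof of Lemma~\ref{l:matrix}]
Let $U$ be the set of non-zero sums of $t$ signed unit vectors $\pm e_i\in\R^m$, repetitions allowed. Then $|U|\le\binom{2m+t-1}{t}\le(3em/t)^t$.

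Fix $u\in U$. For a row $g$ of $G$, the variable $X:=\langle g,u\rangle^2/\|u\|_2^2$ has $\E X=1$ and $\E X^2\le3$. As $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get $\E e^{-X/3}\le5/6\le e^{-1/6}$. The rows are independent, so Markov's inequality gives
\[ \Prob{\|Gu\|_2^2\le\tfrac k4\|u\|_2^2}\le e^{k/12}e^{-k/6}=e^{-k/12}. \]
Therefore, with the probability claimed in the lemma,
\begin{equation}
\label{eq:lower}
\|Gu\|_2^2>\tfrac k4\|u\|_2^2\qquad\text{for all }u\in U.
\end{equation}

Fix such a $G$, and suppose that $y\in\ker G$ is not $s$-spread. After scaling, $\|y\|_1=1$ and $\sum_{i\in I}|y_i|\ge\frac12$ for some $I$ with $|I|\le s$. Draw $t$ independent vectors, each equal to $\sgn(y_i)e_i$ with probability $|y_i|$, and let $u$ be their sum. Their images under $G$ have mean $Gy=0$ and squared length $k$, so $\E\|Gu\|_2^2=tk$. Hence $\|Gu\|_2^2\le3tk$ with probability at least $\frac23$. Also, with probability at least $\frac12$, at least half of the draws have their index in $I$.

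Some outcome has both properties. No two draws cancel, so $\sum_{i\in I}|u_i|\ge t/2$, and Cauchy--Schwarz gives $\|u\|_2^2\ge t^2/(4s)=12t$. Thus $u\in U$ and $\|Gu\|_2^2\le3tk\le\frac k4\|u\|_2^2$, contradicting~\eqref{eq:lower}.
\end{proof}

\section{Addressing Very Small Failure Probabilities}
\label{sec:small}

Now let $\Lambda=\log(1/p_f)>d^2$. Algorithm \KC{} remains correct, but its running time grows faster than linearly in $\Lambda$. We restore the linear dependence separately for the two parts of Theorem~\ref{thm:main}.

\subsection{The Bound Independent of the Input Numbers}

We combine independent runs using a theorem of Mulzer and Werner~\cite{MW}: given $R$ points in $\R^d$, one can find, deterministically and in time $d^{O(\log d)}R$, a point lying in the convex hull of each of $\lceil R/(4(d+1)^3)\rceil$ disjoint subsets. It serves only to lower the failure probability.

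\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) for $p_f<e^{-d^2}$]
Let $r:=\lceil\Lambda\rceil$ and $R:=4(d+2)^3r$. Run \KC{} independently $R$ times, with failure probability $q:=1/(4e^2(d+2)^3)$. The probability that at least $r$ runs fail is at most
\[ \binom Rrq^r\le(eRq/r)^r=e^{-r}\le p_f. \]
Make the outputs distinct by appending the number of the run as an extra coordinate, apply~\cite{MW} in $\R^{d+1}$, and drop that coordinate. This yields a point $z$ in the convex hull of each of $r$ disjoint groups of outputs.

If fewer than $r$ runs fail, some group consists entirely of $\rho$-centerpoints. Any halfspace containing $z$ contains a member of that group, so $z$ is a $\rho$-centerpoint. The total time is $e^{O(\log^2d)}\Lambda$, which is within~(ii).
\end{proof}

\subsection{The Weakly Polynomial Bound}

For rational input, weights for Lemma~\ref{l:mean} can be found in time linear in the sample size, by repeatedly halving the weights of outliers. The procedure is a variant of the outlier removal of Dunagan and Vempala~\cite{DV} and the leverage score reweighting of Cohen et al.~\cite{CLM}. Certifying depth through an isotropy condition is an idea we take from Cherapanamjeri~\cite{Che}.

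Given rational points $x_1,\dots,x_m$, clear denominators to get $v_i=\theta_i\tilde x_i\in\Z^D$ with $\theta_i>0$. Let $b$ be the least integer with $D\|v_i\|_2^2\le4^b$ for all $i$. Then $b\ge1$, and $b$ is at most a constant times the bit-length of the longest point.

\begin{lemma}
\label{l:halving}
For $m\ge D$, a vector $\lambda\ne0$ satisfying the hypothesis of Lemma~\ref{l:mean} with $s=m/(65D)$ can be computed deterministically in $O(mD^4b)$ operations.
\end{lemma}

\begin{proof}
Let $K:=2bD$, and start with weights $w_i=2^K$. In each round, compute
\[ M:=4^{-K}I_D+\frac1m\sum_iw_i^2v_iv_i^\top. \]
Keeping $M$ fixed, replace each $w_i$ by $\lfloor w_i/2\rfloor$ for as long as $w_i^2\,v_i^\top M^{-1}v_i>8D$. Let $M'$ be the matrix formed from the new weights. Stop if $\det M'\ge\frac12\det M$, and return $\lambda_i:=\theta_iw_i$.

\emph{Running time, and $\lambda\ne0$.}
The eigenvalues of $M$ always lie in $[4^{-K},4^{2K}]$, so $\log\det M$ falls by less than $5KD$ in total. Hence there are $O(KD)$ rounds, each costing $O(mD^2)$ apart from the halvings. Consider a round with $h$ halvings, and let $\mu_1,\dots,\mu_D\in(0,1]$ be the eigenvalues of $M^{-1}M'$. A halving removes at least three quarters of $w_i^2$, so
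\[ \log\frac{\det M}{\det M'}\ge\sum_j(1-\mu_j)=\operatorname{tr}\big(M^{-1}(M-M')\big)\ge\frac{6Dh}m. \]
There are therefore fewer than $Km$ halvings altogether. This gives the time bound, and shows that some weight stays positive.

\emph{Spread.}
In the last round $\prod_j\mu_j\ge\frac12$, so every $\mu_j\ge\frac12$, that is, $M\preceq2M'$. Let $f(x)=\langle a,\tilde x\rangle$ and $y_i:=\lambda_if(x_i)=w_i\langle a,v_i\rangle$. Projecting $a$ onto the span of $\{v_i:w_i\ge1\}$ does not change $y$, so assume that $a$ lies in this span. By Cauchy--Schwarz, for every $i$,
\begin{equation}
\label{eq:flat}
y_i^2\le(w_i^2\,v_i^\top M^{-1}v_i)(a^\top Ma)\le16D\Big(4^{-K}\|a\|_2^2+\frac{\|y\|_2^2}m\Big).
\end{equation}

Choose a basis $(v_i)_{i\in B}$ of the span among the vectors with $w_i\ge1$. Its Gram matrix has a positive integer determinant and trace at most $4^b$, so its least eigenvalue is at least $4^{-b(D-1)}$. Since $|B|\le D\le4^b$,
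\[ \|a\|_2^2\le4^{b(D-1)}\sum_{i\in B}\langle a,v_i\rangle^2\le4^{bD}\|y\|_\infty^2. \]
As $4^{bD}\ge32D$, the first term on the right of~\eqref{eq:flat} contributes at most $\frac12\|y\|_\infty^2$. Using $\|y\|_2^2\le\|y\|_\infty\|y\|_1$, we obtain $\|y\|_\infty\le32D\|y\|_1/m$. So $y$ is $m/(65D)$-spread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $p_f<e^{-d^2}$]
Use Lemma~\ref{l:sample} with $1/(130D)$ in place of $\rho$, and with $q=p_f$. As $\Lambda>d^2$, a sample of size $m=O(d\Lambda)$ suffices. Applying Lemmas~\ref{l:halving} and~\ref{l:mean} to it gives a $1/(130D)$-centerpoint of $P$ with probability at least $1-p_f$. The time is $O(d^5b\Lambda)=O_w(d^5\Lambda)$.
\end{proof}

\end{document}
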